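\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\de}{\mathbf{i}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\ic}{\mathbf{c}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Polar curves in positive characteristic\\ beyond the Eggers condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a power series in two variables over an algebraically closed field of characteristic $p>0$. For every Eggers-Wall tree and every $p$, we compute the decomposition of $\frac{\partial f}{\partial y}$ along the tree when $f$ is general, and we obtain a sharp lower bound for its contacts when $f$ is arbitrary. We also determine exactly the trees for which the decomposition is the same for all $f$.
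\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field and let $f\in K[[x,y]]$ be such that $0<\ord f(0,y)<\infty$. The series $\Gamma=\frac{\partial f}{\partial y}$ defines the \emph{polar curve} of $f$ with respect to $x$. Every branch of $\Gamma$ is attached to the Eggers-Wall tree of $f$ at some point $P$. Collecting the branches attached at the same point gives a decomposition $\Gamma=\prod_P\Gamma^{(P)}$. The degrees $i_0(\Gamma^{(P)},x)$ determine the intersection multiplicities of these factors with all the branches of $f$.

In characteristic zero the degrees depend only on the tree. This is due to Merle \cite{Me} for one branch and to Eggers \cite{Eg} and Garc\'ia Barroso \cite{GB} for several; see also Wall \cite{Wa}. The result amounts to the formula
\begin{equation}\label{eq:eggers}
i_0(\Gamma_Q,x)=i_0(f_Q,x)-\de(Q)
\end{equation}
at every point $Q$ of the tree. Here $\de$ is the index function, and the subscript $Q$ selects the branches lying above $Q$.

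In characteristic $p>0$, Garc\'ia Barroso and P{\l}oski \cite{GP} recovered Merle's theorem when $p$ does not divide the order of $f$. Then de Felipe, Garc\'ia Barroso and Gwo\'zdziewicz proved that \eqref{eq:eggers} holds on each edge where $p\nmid i_0(f_Q,x)$ \cite[Theorem 4.4]{FGG}. They also proved that it holds on the whole tree if and only if all the edges have this property, which they call the \emph{Eggers condition} \cite[Corollary 4.7 and Theorem 5.6]{FGG}. When the condition fails, their examples show that $\Gamma$ can be attached at unmarked points. We know of no earlier description of the decomposition in that case.

In this paper we remove the hypothesis. To every tree, with arbitrary multiplicities at the leaves, and to every $p$, we associate an explicit piecewise affine function $\gamma$ (Definition \ref{def:D}). Our main result (Theorem \ref{main} and Corollary \ref{cor:dec}) is that a general $f$ with this tree satisfies
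\[
i_0(\Gamma_Q,x)=i_0(f_Q,x)+\de(Q)\,\frac{d\gamma}{d\ex}(Q),
\]
where $\ex$ is the exponent function, and that every $f$ with this tree satisfies $v_Q(\Gamma)\ge v_Q(f)+\gamma(Q)$, where $v_Q$ is the valuation defined by $Q$. Under the Eggers condition $\gamma=-\ex$. If the branches are smooth and transverse to $x=0$, then $\gamma+\ex$ is the distance to the set formed by the root and the edges where $p\nmid i_0(f_Q,x)$. In general this distance is replaced by a minimum over lattice points.

The word ``general'' cannot always be omitted, and our second result (Theorem \ref{rigid}) says exactly when it can. It gives a necessary and sufficient condition on the tree for the decomposition to be the same for all $f$, as it is in characteristic zero. This condition is strictly weaker than the Eggers condition, and it allows branches whose degree is divisible by $p$. For the remaining trees we do not list all the special decompositions.

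Some of our ideas have earlier models. Casas-Alvero \cite{CA} described the polar of a general complex branch of given type by means of lattice polygons; see also \cite{HHI}. Kuo and Parusi\'nski \cite{KP} found a similar failure of invariance for Jacobians of pairs of complex curves. The function $v_Q(\Gamma)-v_Q(f)+\ex(Q)$ plays the role of the different function of Cohen, Temkin and Trushin \cite{CTT}. The principle of following its slopes, which are constrained modulo $p$, comes from their work; see also \cite{Fa}. None of these results is used in our proofs.

From now on $K$ has characteristic $p>0$. In Section \ref{sec:back} we cut the tree into cells and parametrize the series with a given tree. In Section \ref{sec:lower} we define $\gamma$ and prove the lemmas that give the lower bound. In Section \ref{sec:general} we show, by moving the branches of $f$, that the bound is attained, and we recover the results of \cite{FGG} quoted above. Section \ref{sec:rigid} characterizes the trees with constant decomposition.

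\section{Background on plane curve singularities}\label{sec:back}

\subsection{The Eggers-Wall tree and the polar curve}

We use the Eggers-Wall tree as defined in \cite[Section 2.1]{FGG}. It has a root $R$, a partial order $\preceq$ with infimum $\wedge$, and functions $\de$, $\ex$, $\ic$ related by $d\ex=\de\,d\ic$. We label each leaf with the multiplicity of its branch. We fix such a labelled tree $\Theta$ and denote by $\cE$ the set of series $f$, not divisible by $x$, whose tree is identified with $\Theta$. Leaves are not counted as points of $\Theta$, except as attaching points.

Fix $f\in\cE$. An irreducible series $g$ has an attaching point $P_g$, and it is \emph{above} $Q$ if $Q\preceq P_g$. If $g$ is coprime with $x$, we call $i_0(g,x)$ its \emph{degree}. For any series $g$, let $g_Q$ be the product of its irreducible factors above $Q$, and $g^{(P)}$ the product of those attached at $P$. Put
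\begin{equation}\label{eq:v}
v_Q(x)=1,\qquad v_Q(g)=i_0(g,x)\,\ic(Q\wedge P_g)\quad\text{for $g$ irreducible and coprime with $x$},
\end{equation}
and $\nu_Q(g)=i_0(g_Q,x)$ for $Q\ne R$. We extend $v_Q$ and $\nu_Q$ additively to quotients of series. The \emph{zeros} and \emph{poles} of a reduced quotient are the branches of its numerator and denominator. By \eqref{eq:v}, $\nu_Q(g)$ is the derivative from below of $v_Q(g)$ with respect to $\ic$.

We write $\partial=\frac{\partial}{\partial y}$, $\Gamma=\partial f$ and
\[
\gamma_f(Q)=v_Q(\Gamma)-v_Q(f),
\]
with $\gamma_f=\infty$ if $\Gamma=0$. Taking derivatives from below,
\begin{equation}\label{eq:slope}
i_0(\Gamma_Q,x)=i_0(f_Q,x)+\de(Q)\,\frac{d\gamma_f}{d\ex}(Q)\qquad(Q\ne R).
\end{equation}
So knowing $\gamma_f$ is the same as knowing the power of $x$ that divides $\Gamma$ and the degrees of all the $\Gamma^{(P)}$, $P\neq R$. In particular, $\Gamma$ admits Eggers decomposition in the sense of \cite{FGG} if and only if $\gamma_f=-\ex$.

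\subsection{Cells}\label{ss:cells}

A \emph{cell} of index $b$ is a connected component of a set $\{Q:\de(Q)=b,\ k<b\,\ex(Q)\le k+1\}$, where $k\in\Z$. The cells partition $\Theta\setminus\{R\}$. A cell $C$ is a segment parametrized by $t=b\,\ex-k\in(0,1]$. Its lower end $t=0$, which does not belong to it, is its \emph{base}. The point $t=1$, if $C$ reaches it, is its \emph{top}. We call a point rational or irrational according to $t$.

The \emph{first cell} has base $R$. Every other cell has its base at a point $t=m/n$ of some cell $C$, where fractions are always in lowest terms. It is then a \emph{child} of $C$, and its index is $nb$. Let $f_C$ be the Weierstrass polynomial formed by the branches of $f$ above some point of $C$, with their multiplicities. We put $\mu(C)=\deg f_C/b$.

The cells are the steps of the Hamburger-Noether algorithm \cite{Ca}. To each cell $C$ corresponds an infinitely near point $q_C$, with coordinates $(u,w)$ in which $x$ is $u^b$ times a unit. For the first cell these are the origin and $(x,y)$. At the point $t=m/n$ of $C$ we put
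\[
Z=w^n/u^m,\qquad u=u_1^nZ^{a},\quad w=u_1^mZ^{c},\qquad\text{where } a,c\ge0,\ nc-ma=1,
\]
taking $a=0$ if $t=1$. The children based there correspond to distinct points $Z=z$ of the curve $u_1=0$, with coordinates $(u_1,Z-z)$. We call $z$ the \emph{position} of the child. It can be zero only if $t=1$. We use two standard facts, valid for all formal coordinates at $q_C$ with the same curve $u=0$.
\begin{itemize}
\item A branch is above some point of $C$ if and only if it passes through $q_C$. Its degree is then a multiple of $b$.
\item If $Q$ has parameter $t$, then $v_Q$ is the monomial valuation $v_Q(u^iw^j)=(i+jt)/b$.
\end{itemize}
See \cite{FJ,GGP1}, and \cite[Section 16]{GGP2} for the tree in positive characteristic. The characteristic plays no role here. Indeed, the strict transform of a branch $g$ through $q_C$ has a Newton polygon with one edge, of height $i_0(g,x)/b$. So the monomial value of $g$, divided by $i_0(g,x)$, grows at the rate $1/b^2$ in $t$ until $g$ leaves the cell, and is constant afterwards. By Noether's formula this is \eqref{eq:v}.

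Monomials may have negative exponents. We write $\ini_Qg$ for the initial form of $g$ with respect to $v_Q$. If $Q$ is irrational, it is a term $cu^iw^j$, and $\nu_Q(g)=bj$. If $Q$ is rational, it is a monomial times a rational function of $Z$. The order of this function at $z\ne0$, multiplied by $nb$, is the degree of the zeros of $g$ through $Z=z$ minus the degree of its poles through $Z=z$.

\subsection{General members}\label{ss:general}

A member of $\cE$ is given by the positions $z_C$ of the cells, which determine the branches, and by a unit of $K[[x,y]]$. These parameters are subject to finitely many inequalities: cells with the same base have different positions, $z_C\ne0$ if the base of $C$ is not a top, and the unit has a nonzero constant term. Let $A$ be the polynomial ring in the parameters, localized at the expressions required to be nonzero. A property holds for \emph{general} $f$ if it holds wherever some nonzero element of $A$ does not vanish.

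The coefficients of $f$ belong to $A$. Indeed, the charts above give each branch a parametrization $x(\tau),y(\tau)\in A[[\tau]]$ in which $x(\tau)$ has an invertible leading coefficient. Then $A[[\tau]]$ is a finite free $A[[x]]$-module, and the Weierstrass polynomial of the branch is the characteristic polynomial of $y(\tau)$. In these charts $x$ and $y$ are polynomials in $u,w$ over $A$. It follows that, for fixed $Q$ and $c$, the conditions $\gamma_f(Q)\ge c$ and $\gamma_f(Q)>c$ are Zariski closed.

\section{A lower bound for the polar curve}\label{sec:lower}

\subsection{The function $\gamma$}

The next three definitions involve only $\Theta$ and $p$.

\begin{definition}
The first cell is \emph{of the first kind}. In a cell of the first kind put $\lambda(u^iw^j)=j \bmod p$, and in a cell of the second kind put $\lambda(u^iw^j)=i\bmod p$. A monomial $M$ is \emph{separable} if $\lambda(M)\ne0$. A child based at $t=m/n$ is of the first kind if $Z=u^{-m}w^n$ is separable, and \emph{of the second kind} otherwise. We denote by $\rho(Q)$ the length, measured with $\ex$, of the part of $[R,Q]$ covered by cells of the first kind.
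\end{definition}

The index jumps at the base of a cell of the second kind, so there are finitely many such cells. None of them meets $[R,Q]$ if and only if $p\nmid\de(Q)$.

\begin{definition}
At an irrational point $Q$, the monomial of $\ini_Qf$ is $u^iw^j$, where $j=i_0(f_Q,x)/b$ and $i=b\,v_Q(f)-jt$. We call $Q$ \emph{tame} if this monomial is separable. The \emph{tame locus} $\cT$ consists of $R$ and the closure of the set of tame points. The connected components of $\Theta\setminus\cT$ are the \emph{wild components}.
\end{definition}

Near a leaf, the irrational points are tame if and only if the multiplicity of the leaf is prime to $p$. Hence a wild component $W$ has a finite boundary, formed by one \emph{lower} point $B$ and some \emph{upper} points. We call $B$ \emph{lateral} if $B\ne R$ and $W$ starts with a cell based at $B$.

\begin{definition}\label{def:D}
Let $Q\in W$ and let $S$ be a boundary point of $W$. Let $C$ be the cell containing $S\wedge Q$, or the first cell if $S=R$. Let $P_1$ and $P_2$ be the highest points of the closure of $C$ on $[R,S]$ and on $[R,Q]$. Denote their parameters by $t_1,t_2$, and put $d=\ex(S)-\ex(P_1)$. A monomial $M=u^iw^j$ of $C$ is \emph{admissible} if it is separable, $v_{P_1}(M)\ge d$, and
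\begin{equation}\label{eq:sign}
j\ge0\ \text{ if } t_1<t_2,\qquad j<0\ \text{ if } t_1\ge t_2 .
\end{equation}
We put
\[
D(S,Q)=\rho(Q)-\rho(P_2)+\min\{v_{P_2}(M): M\text{ admissible}\}.
\]
We define $D^+(S,Q)$ in the same way, using only the admissible monomials with $v_{P_1}(M)>d$. Finally,
\[
\Sigma=0\ \text{ on }\cT,\qquad \Sigma(Q)=\min_S D(S,Q)\ \text{ on }W,\qquad \gamma=\Sigma-\rho .
\]
\end{definition}

Write $t_1=m/n$. Multiplication by $(w^n/u^m)^{\pm p}$ preserves separability and $v_{P_1}$. So it is enough to consider $|j|\le pn$ and, for each $j$, the two smallest allowed values of $i$. Thus $\gamma$ is computed by a finite procedure, and it is piecewise affine with finitely many pieces. Note that $\Sigma\ge0$.

\subsection{Adapted coordinates}

Given coordinates at $q_C$, let $\xi=w\,\partial_w$ if $C$ is of the first kind and $\xi=u\,\partial_u$ otherwise, so that $\xi M=\lambda(M)M$. We call the coordinates \emph{adapted} if $\xi x=0$ and $\xi y$ is a unit times $u^kw$ (first kind) or $u^k$ (second kind), where $k/b$ is the value of $\rho$ at the base. Then
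\begin{equation}\label{eq:xi}
\xi=(\xi y)\,\partial,\qquad v_Q(\xi y)=\rho(Q)\quad(Q\in C).
\end{equation}

\begin{lemma}
If a cell has adapted coordinates, then so does each child with position $z\neq0$.
\end{lemma}

\begin{proof}
The monomials $u_1$ and $Z$ generate the group of monomials, so $\lambda(u_1)$ and $\lambda(Z)$ are not both zero. Put $w_1=Z-z$. If $\lambda(Z)\ne0$, multiply $u_1$ by a power of $Z$ to get $\lambda(u_1)=0$; then $\xi=\lambda(Z)Z\,\partial_{w_1}$. If $\lambda(Z)=0$, then $\xi=\lambda(u_1)\,u_1\partial_{u_1}$. In both cases $\xi y$ is a unit times a power of $u_1$ at the new point, and the claim follows from \eqref{eq:xi}.
\end{proof}

The coordinates $(x,y)$ are adapted. In a cell of the first kind we replace $w$ by $w+cu$ so that no child has position $0$. In a cell of the second kind, the position $0$ at the top is the direction of $\partial_u$, which is determined by $q_C$. We call $f$ \emph{good} if no child of a cell of the second kind has position $0$. This excludes at most one value of each $z_C$, once the positions below are chosen. Hence good members are Zariski dense.

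Let $f$ be good. We use adapted coordinates in all cells, and all positions are nonzero. When we move some cells, we keep the coordinates in the others and choose the new positions so that $f$ remains good. Let $\phi_C$ be the Weierstrass polynomial of the curve $w=0$ through $q_C$; it has degree $b$. For a nonzero quotient of series $g$, put
\[
\sigma_g(Q)=v_Q(\partial g/g)+\rho(Q)=v_Q(\xi g/g)\ \ge0 .
\]
Thus $\gamma_f=\sigma_f-\rho$. At an irrational point, $\sigma_g(Q)=0$ if and only if $\ini_Qg$ is separable. Writing $g$ as a series divided by a $p$-th power, we see that $\ini_Q(\xi g)$ is always separable. Consequently
\begin{equation}\label{eq:sep}
Q\text{ irrational},\quad 0<\sigma_g(Q)<\infty\quad\Longrightarrow\quad \ini_Q(\xi g/g)\text{ is separable}.
\end{equation}

Let $P$ be a rational point of $C$. Let $z_l$ be the positions of the children based at $P$, and $\mu_l$ their values of $\mu$. Then $\ini_Pf=cM_0\prod_l(Z-z_l)^{\mu_l}$ for a monomial $M_0$. Put
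\begin{equation}\label{eq:omega}
\omega_P=\Bigl(\lambda(M_0)+\lambda(Z)\sum_l\frac{\mu_lZ}{Z-z_l}\Bigr)\frac{dZ}{Z}.
\end{equation}
We have $\sigma_f(P)=0$ if and only if $\omega_P\ne0$, and then the bracket is $\ini_P(\xi f/f)$. We identify the directions of $\Theta$ at $P$ with points of the $Z$-line: $\infty$ is the downward direction, $0$ continues $C$ (if $C$ continues), and the $z_l$ are the children. A direction is tame if its irrational points near $P$ are tame.

\begin{lemma}\label{tame}
Let $f$ be good.
\begin{enumerate}
\item[(a)] For $Q\ne R$, we have $\sigma_f(Q)=0$ if and only if $Q\in\cT$.
\item[(b)] Let $S\ne R$ be a boundary point of a wild component. Then $Z$ is separable at $S$, and a direction at $S$ is tame if and only if it is a pole of $\omega_S$. If $S$ is not lateral, it is the base of a cell $C'$ with $p\nmid\mu(C')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) is clear at irrational points, and $\sigma_f=0$ on $\cT\setminus\{R\}$ by continuity. Let $P$ be rational with $\omega_P\ne0$.

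If $Z$ is not separable, then $\xi f/f$ has a constant initial form at $P$, and the vector fields of the children are constant multiples of $\xi$. So all the directions at $P$ are tame.

If $Z$ is separable, the children are of the first kind, and $z_l$ is tame if and only if $p\nmid\mu_l$. The directions $0$ and $\infty$ are tame if and only if $M_0$ and $M_0Z^{\sum\mu_l}$, respectively, are separable. These are the conditions for being a pole of $\omega_P$. The poles are simple, so there are at least two, and only $0$ can fail to be a direction of $\Theta$.

In both cases $P\in\cT$, which proves (a). A boundary point falls in the second case. If it is not lateral, then $0$ or $\infty$ is not a pole, so some $z_l$ is a pole.
\end{proof}

We denote by $r(S)\ge2$ the number of poles of $\omega_S$. By the proof, it depends only on $\Theta$ and $p$. Using $M=w$ if $B=R$, and $M=Z^{-1}$ if $B$ is lateral, we get
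\begin{equation}\label{eq:lat}
D(B,Q)=\rho(Q)-\rho(B)<D^+(B,Q)\qquad\text{if $B$ is the root or is lateral.}
\end{equation}

\begin{lemma}\label{lateral}
Let $f$ be good and let $B$ be lateral. Let $C_1$ be the cell with which $W$ starts, $z_1$ its position, and $g_B=f/f_{C_1}$. Then $\sigma_{f/g_B}(B)>0$. For $Q$ in or above $C_1$ we have $\sigma_{g_B}(Q)\ge\rho(Q)-\rho(B)>0$, with equality in the first inequality if and only if $\omega_B$ does not vanish at $z_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{tame}, $C_1$ is of the first kind and $p\mid\mu(C_1)$. The initial form of $f_{C_1}$ at $B$ is a constant times that of $\phi_{C_1}^{\mu(C_1)}$, so $\xi$ kills it. This gives the first claim, and shows that $\ini_B(\xi g_B/g_B)$ is the bracket in \eqref{eq:omega}. Hence $v_B(\partial g_B/g_B)=-\rho(B)$. No pole of $\partial g_B/g_B$ passes through $q_{C_1}$, and a zero does if and only if the bracket vanishes at $z_1$.
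\end{proof}

The following lemma is the source of the lower bound.

\begin{lemma}\label{path}
Let $f$ be good and let $W$ be a wild component. Let $g$ be a quotient of series such that $\sigma_g>0$ on $W$ and no pole of $\partial g/g$ is attached at a point of $W$. Then for every $Q\in W$ there is a boundary point $S$ such that $\sigma_g(Q)\ge D(S,Q)$, and $\sigma_g(Q)\ge D^+(S,Q)$ if $\sigma_g(S)>0$.
\end{lemma}

\begin{proof}
We may assume $\partial g\neq0$. Write $\sigma=\sigma_g$ and $\nu_P=\nu_P(\partial g/g)$. At an irrational point of $W$, let $u^iw^j$ be the initial monomial of $\xi g/g$. Then $d\sigma/d\ex=j$. Moreover $\nu=b(j-1)$ in a cell of the first kind and $\nu=bj$ in a cell of the second kind. By \eqref{eq:sep}, $\nu<0$ if and only if $j<0$.

For an upward direction at $P\in W$, consider the value of $\nu$ just above $P$ in that direction. Since no pole is attached at $P$, the number $\nu_P$ is at least the sum of these values. Call $P$ a \emph{fork} if one of them is negative. In particular $P$ is a fork if $\nu_P<0$. Let $T$ be the highest fork in $(B,Q]$, or $T=B$ if there is none. Then $\nu$ is nonnegative and nonincreasing on $(T,Q]$.

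If $T=B$, put $S=B$. Otherwise go up from $T$ along directions with $\nu<0$, entering a child whenever this is possible. On this path $d\sigma/d\ex\le-1$ and $\sigma\ge0$, so it reaches a boundary point $S$. In both cases $S\wedge Q=T$, and with the notation of Definition \ref{def:D},
\[
\sigma(P_1)\ge\sigma(S)+d,\qquad \sigma(Q)\ge\sigma(P_2)+\rho(Q)-\rho(P_2).
\]
It remains to find a separable monomial $M$ satisfying \eqref{eq:sign}, with $v_{P_1}(M)\ge\sigma(P_1)$ and $v_{P_2}(M)=\sigma(P_2)$.

Suppose $t_1\ne t_2$. By the choice of $T$ and of the path, no child based strictly between $P_1$ and $P_2$ starts with $\nu<0$. So $\sigma$ is concave between these points. There $\nu\ge0$ if $t_1<t_2$, and $\nu<0$ if $t_1>t_2$. Take for $M$ the initial monomial of $\xi g/g$ at the irrational points of this segment close to $P_2$.

Suppose $t_1=t_2$. If $P_1\in W$, the initial monomial just below $P_1$ is separable and has value $\sigma(P_1)$. Otherwise $P_1=B$ is lateral, so $Z$ is separable and every value of $v_{P_1}$ is taken by a separable monomial. In both cases we obtain $j<0$ on multiplying by a power of $Z^{-p}$.
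\end{proof}

\section{The decomposition of the general polar curve}\label{sec:general}

We begin with two lemmas. The first constructs rational functions that realize the minima of Definition \ref{def:D}. The second shows that they are controlled by the variations of $f$ inside $\cE$.

\begin{lemma}\label{test}
Let $f$ be good, and let $C_0,\dots,C_\ell$ $(\ell\ge1)$ be cells, each a child of the preceding one. Let $C_1$ have position $z_1$ and base $P_1$, of parameter $t_1=m/n$. Let $M=u^iw^j$ be a monomial of $C_0$ with $0\le j<n$. There is $h=\psi/\phi_{C_\ell}$, with $\psi\in K((x))[y]$ and $\deg\psi<\deg\phi_{C_\ell}$, such that:
\begin{enumerate}
\item[(a)] $\ini_{P_1}h=M/(Z-z_1)$, and $v_P(h)+\ex(P)$ is constant as $P$ runs from $P_1$ to the end of $C_\ell$;
\item[(b)] if $P_2\in C_0$ has parameter $t_2$, and $M^*$ is a separable monomial satisfying \eqref{eq:sign} with $v_{P_1}(M^*)=v_{P_1}(M)$, then $v_{P_2}(\xi h)\le v_{P_2}(M^*)$.
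\end{enumerate}
\end{lemma}

\begin{proof}
For each cell $C$ of index $b$ and each $k\in\Z$, there is $\psi_k\in K((x))[y]$ of degree less than $b$ which is $u^k$ times a unit at $q_C$. For the first cell take $x^k$. For a child of $C$ of index $n'b$, use the products $\psi_k\phi_C^{j'}$ with $0\le j'<n'$. Their values at the base of the child run through $\frac1{n'b}\Z$, and their degrees are too small for a branch to pass through its point.

Let $b_l$ be the index of $C_l$ and $\phi_l=\phi_{C_l}$. With $\psi_k$ taken for $C_0$, put
\[
h=c\,\psi_k\,\phi_0^{\,j}\prod_{l=1}^{\ell-1}\phi_l^{\,b_{l+1}/b_l-1}\Big/\phi_\ell .
\]
The numerator has degree less than $b_1+(b_\ell-b_1)=b_\ell$. For $l\ge1$, the form $\ini_{P_1}\phi_l$ is a constant times a power of $u$ times $(Z-z_1)^{b_l/b_1}$. So suitable $c$ and $k$ give the required initial form. On the part of the path contained in $C_l$, $l\ge1$, we have $\nu(h)=-b_l$. This proves (a).

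Expanding $M/(Z-z_1)$ in powers of $Z$ gives all the monomials of value $v_{P_1}(M)$ in which $w$ has a nonnegative exponent, each with a nonzero coefficient. Expanding in powers of $Z^{-1}$ gives all those in which it has a negative exponent. The field $\xi$ keeps exactly the separable ones. Hence $v(\xi h)=v(M^*)$ at $t_1$, and $v(\xi h)\le v(M^*)$ near $t_1$ on the side of $t_2$. The only pole of $\xi h$ through $q_{C_0}$ leaves $C_0$ at $P_1$. So $v(\xi h)$ is concave on each side of $t_1$, and the inequality persists up to $t_2$.
\end{proof}

Put $\gamma_*(Q)=\inf_{f\in\cE}\gamma_f(Q)$.

\begin{lemma}\label{vary}
Let $f$ be good. Let $C$ be a cell with base $S\ne R$ and $p\nmid\mu(C)$, and let $Q\ne R$ be such that $[R,Q]$ does not meet $C$. Let $H$ be the set of quotients $h=\psi/\phi$ with $v_S(h)\ge0$, where $\phi$ is a Weierstrass polynomial whose branches all pass through $q_C$, and $\psi\in K((x))[y]$ has smaller degree than $\phi$.
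\begin{enumerate}
\item[(a)] We have $v_Q(\partial h)\ge\gamma_*(Q)$ for all $h\in H$.
\item[(b)] The inequality is strict if $v_S(h)>0$, $Q$ is irrational, and $\gamma_f(Q)$ is finite and independent of $f\in\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use at $q_C$ the coordinates of Subsection \ref{ss:cells}. Let $h=\psi/\phi\ne0$ be as in the statement, without the condition on $v_S$. Then $\nu(h)\le\deg\psi-\deg\phi<0$ on $(R,S]$ and at the first points of $C$. This has two consequences. First, $v_Q(h)\ge v_{S\wedge Q}(h)\ge v_S(h)$. Second, the leading term of $h$ along $u=0$ is $u^k\bar h(w)$, where $\bar h$ has a pole at $w=0$. We call $k$ the order of $h$.

Fix $k\ge0$. For $s\in K$, transform the branches of $g=f_C$ by $(u,w)\mapsto(u,w+su^k)$. Let $g_s$ be the Weierstrass polynomial of the new curve and let $f_s=fg_s/g$. Then $f_s\in\cE$ for almost all $s$, and for all $s$ if $k\ge1$. The cells meeting $[R,Q]$ do not move. By the construction in Subsection \ref{ss:general}, the coefficients of $g_s$ are rational functions of $s$ regular at $0$, and they are polynomials if $k\ge1$. Put
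\[
h_k=\frac1g\,\frac{\partial g_s}{\partial s}\Big|_{s=0}.
\]
Its numerator has smaller degree than $g$, because $g_s$ is monic.

Write $g=u^N\tilde g(u,w)$, where $\tilde g(0,w)$ has order $\mu(C)$. In $K[[s,u,w]]$ the series $g_s$ is divisible by $u^N$. It is also divisible by $\tilde g(u,w-su^k)$, since each of its factors vanishes on the corresponding moved parametrization. The quotient equals $1$ at $s=0$, so it is a unit. Therefore
\[
h_k\in-u^k\,\frac{\partial_w\tilde g}{\tilde g}+K[[u,w]].
\]
As $p\nmid\mu(C)$, the first term has order $k$ and its leading coefficient has a simple pole. The second term cannot have smaller order, because the leading coefficient of $h_k$ must have a pole. So $h_k\in H$ has order $k$ and a simple pole.

For almost all $s$ we have $v_Q(\partial f_s)\ge v_Q(f)+\gamma_*(Q)$. Thus, in the chart of $Q$, the coefficients in $\partial f_s$ of the monomials of smaller value vanish identically in $s$. Differentiating at $s=0$ gives $v_Q(\partial(fh_k))\ge v_Q(f)+\gamma_*(Q)$. Since $f\,\partial h_k=\partial(fh_k)-h_k\Gamma$ and $v_Q(h_k)\ge0$, we get $v_Q(\partial h_k)\ge\gamma_*(Q)$. By the Leibniz rule the same holds for every product $h_kh_0^{\,l}$.

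Now let $h\in H$ have order $k$ and a pole of order $l+1$. Subtracting a multiple of $h_kh_0^{\,l}$ lowers the order of the pole or raises $k$. Repeating this, we write $h$ as a linear combination of such products plus a remainder $h'\in H$ with $v_S(h')$ as large as we like. Since $v_Q(\partial h')\ge v_Q(h')-\rho(Q)\ge v_S(h')-\rho(Q)$, statement (a) follows.

For (b), let $k\ge1$. There is a single monomial of value $v_Q(f)+\gamma_*(Q)$. Its coefficient in $\partial f_s$ is a polynomial in $s$ without zeros, hence a constant. As $v_Q(h_k)>0$, the computation above gives $v_Q(\partial h_k)>\gamma_*(Q)$, and then $v_Q(\partial(h_kh_0^{\,l}))>\gamma_*(Q)$. Only products with $k\ge1$ are needed to approximate $h$.
\end{proof}

\begin{theorem}\label{main}
Let $\Theta$ be any Eggers-Wall tree with multiplicities and let $p$ be any prime. Then $\gamma_f\ge\gamma$ on $\Theta$ for every $f\in\cE$, and $\gamma_f=\gamma$ on $\Theta$ for general $f\in\cE$.
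\end{theorem}

\begin{proof}
For good $f$ the inequality follows from Lemma \ref{tame} and from Lemma \ref{path} with $g=f$. It is a closed condition and good members are dense, so it holds for all $f$.

We show next that $\gamma_*(Q)\le\gamma(Q)$ for each $Q$. On $\cT\setminus\{R\}$ this is Lemma \ref{tame}. The logarithmic derivatives of $f$ and $(1+y)f$ differ by a unit, so $\gamma_*\le0$ everywhere. This settles the case $Q=R$, and by \eqref{eq:lat} the case where $\Sigma(Q)=D(R,Q)$. Two cases remain for a point $Q$ of a wild component $W$.

\emph{Case 1: $\Sigma(Q)=D(S,Q)$, where $S$ is neither the root nor lateral.} By Lemma \ref{tame}, $S$ is the base of a cell $C'$ with $p\nmid\mu(C')$. The segment $[R,Q]$ does not meet $C'$. Let $M^*$ be a monomial that computes $D(S,Q)$. Apply Lemma \ref{test} to the chain of cells from $C_0=C$ to $C_\ell=C'$, with $v_{P_1}(M)=v_{P_1}(M^*)$. We obtain $h$ such that
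\[
v_S(h)=v_{P_1}(M^*)-d\ge0,\qquad v_{P_2}(\partial h)\le v_{P_2}(M^*)-\rho(P_2)=\gamma(Q).
\]
If $Q\notin C$, the child $C''$ of $C$ that meets $[R,Q]$ is different from $C_1$, and $h$ does not depend on its position. Move $C''$ so that no zero of $\partial h$ passes through $q_{C''}$. Then $v_Q(\partial h)=v_{P_2}(\partial h)$. Lemma \ref{vary}(a) gives $\gamma_*(Q)\le\gamma(Q)$.

\emph{Case 2: the minimum defining $\Sigma(Q)$ is attained only at a lateral point $B$.} Use the notation of Lemma \ref{lateral}. The form $\omega_B$ does not depend on $z_1$, so we can choose $z_1$ outside its zeros. Then $\sigma_{g_B}(Q)=\Sigma(Q)$. Lemma \ref{path} applies to $f/g_B$. Since $\sigma_{f/g_B}(B)>0$, it gives $\sigma_{f/g_B}(Q)>\Sigma(Q)$ by \eqref{eq:lat}. Hence $\sigma_f(Q)=\Sigma(Q)$.

So for each $Q$ the equality $\gamma_f(Q)=\gamma(Q)$ holds for general $f$. Cut $\Theta$ into finitely many segments, without marked points inside, on which $\gamma$ is affine. Impose the equality at their ends other than leaves, and at one interior point of each. On each segment $\gamma_f-\gamma$ is concave and nonnegative and has an interior zero, so it vanishes.
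\end{proof}

\begin{corollary}\label{cor:dec}
For general $f\in\cE$, the series $\Gamma$ is not divisible by $x$ and
\[
i_0(\Gamma_Q,x)=i_0(f_Q,x)+\de(Q)\,\frac{d\gamma}{d\ex}(Q)\qquad(Q\ne R),
\]
where the derivative is taken from below. The degree of $\Gamma^{(P)}$ is the value of this expression at $P$ minus the sum of its values just above $P$; at a leaf it is the limit value. For each branch $f_i$ of $f$ we have $i_0(\Gamma^{(P)},f_i)=i_0(\Gamma^{(P)},x)\,i_0(f_i,x)\,\ic(P\wedge P_{f_i})$ whenever $\Gamma^{(P)}$ is not a unit.
\end{corollary}

\begin{proof}
Combine Theorem \ref{main} with \eqref{eq:slope} and the tripod formula.
\end{proof}

The results of \cite{FGG} are recovered as follows. Suppose $p\nmid i_0(f_Q,x)$ on an edge. Then $p\nmid\de(Q)$, so the cells up to this edge are of the first kind and have adapted coordinates for every $f$. The edge is tame, so $\gamma_f=-\rho=-\ex$ on it. This is \cite[Theorem 4.4]{FGG}. Conversely, suppose $\gamma_f=-\ex$ on $\Theta$. Theorem \ref{main} gives $\Sigma+(\ex-\rho)\le0$, so all the cells are of the first kind. Then $f$ is good and $\sigma_f=0$. Thus $p$ divides neither $\de(Q)$ nor $i_0(f_Q,x)/\de(Q)$, which is \cite[Theorem 5.6]{FGG}.

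\begin{example}\label{ex:smooth}
Suppose $\de\equiv1$. Then $\rho=\ex$, and $\cT$ consists of $R$ and the closed edges on which $p\nmid i_0(f_Q,x)$. For an upper boundary point we have $t_1=1$ and $d\in\Z$, and the minimum is attained at $u^{d+1}w^{-1}$. Together with \eqref{eq:lat}, this shows that $D(S,Q)$ is the length of $[S,Q]$. Hence $\gamma(Q)=\operatorname{dist}(Q,\cT)-\ex(Q)$.
\end{example}

\begin{example}
Let $p=3$ and take the tree of $y(y^2+y^3+x^5)$, as in \cite[Examples 2.9 and 4.6]{FGG}. The only wild component is $(R,S)$, where $\ex(S)=5/2$. We have $D(R,\cdot)=\ex$. The function $D(S,\cdot)$ equals $3-\ex$ for $\ex\le2$, and $5-2\ex$ for $\ex\ge2$. So the general polar has a factor of degree $2$ attached at $\ex=3/2$ and a factor of degree $1$ attached at $\ex=2$. For instance, $y(y^2+y^3+x^3y+x^5)$ has polar $y^3+2x^3y+x^5$. The series considered in \cite{FGG} is special: its polar $y^3+x^5$ is attached at $\ex=5/3$.
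\end{example}

\begin{example}
Let $p=2$ and take the tree of the branch $(y^2+x^3)^2+x^5y$. The segment $3/2<\ex\le7/4$ is a cell of the second kind, and the wild component is $0<\ex<7/4$. We find $\Sigma=\min(\ex,2-\ex)$ for $\ex\le3/2$, and $\Sigma=7/2-2\ex$ on the cell of the second kind. So the general polar has two factors of degree $2$, attached at $\ex=1$ and at $\ex=3/2$.
\end{example}

\section{When the decomposition depends only on the tree}\label{sec:rigid}

We call $\Theta$ \emph{rigid} if $\gamma_f$ is the same for all $f\in\cE$, that is, if the formulas of Corollary \ref{cor:dec} hold without exception. To decide this we need the leading term of $\Gamma/f$ at a point $Q$ of a wild component $W$.

Call a boundary point $S$ \emph{nearest} to $Q$ if $D(S,Q)=\Sigma(Q)$. Call $Q$ \emph{tight} if $\Sigma(Q)<D^+(S,Q)$ for every boundary point $S$. Suppose that $Q$ is tight and $S$ is nearest, and write $t_1=m/n$. Then a monomial computing $D(S,Q)$ has value exactly $d$ at $P_1$. We denote by $M$ the monomial $u^iw^j$ with $v_{P_1}(M)=d$ and $0\le j<n$. We say that $S$ \emph{turns} if $P_1=P_2\ne S$. If moreover $Q$ is irrational, we denote by $z_1$ and $z_2$ the positions of the children based at $P_1$ that lead to $S$ and to $Q$.

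\begin{lemma}\label{lead}
Let $f$ be good, with $p\nmid\ord f(0,y)$, and let $Q\in W$ be irrational and tight. Then
\[
\Gamma/f=\theta+\sum_{S\text{ nearest}}\theta_S,\qquad v_Q(\theta)>\gamma(Q),\quad v_Q(\theta_S)\ge\gamma(Q),
\]
where the $\theta_S$ have the following properties.
\begin{enumerate}
\item[(a)] We have $v_Q(\theta_S)>\gamma(Q)$ if and only if either $\omega_S$ vanishes at the direction of $W$, or $S$ turns and $\lambda(M/Z)z_2=\lambda(M)z_1$.
\item[(b)] If $S$ is an upper boundary point, multiplying the positions of all the children based at $S$ by $c\in K^*$ multiplies $\theta_S$ by $c$ and does not change the other $\theta_{S'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The root is not a boundary point, since the points near it are tame. For each nearest $S$ we define a function $g_S$. If $S$ is lateral, we take the function of Lemma \ref{lateral} and put $\theta_S=\partial g_S/g_S$; that lemma gives (a).

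Otherwise let $\phi$ be the polynomial $\phi_C$ of the cell containing $S$, and let $n'$ be the denominator of the parameter of $S$. Put $\epsilon=1$ if $S$ is upper and $\epsilon=-1$ if it is lower. Choose $\psi\in K((x))[y]$ with $\deg\psi<\deg\phi$ so that $h_S=(\psi/\phi^{n'})^{\epsilon}$ has initial form $Z^{-\epsilon}$ at $S$. If $S\ne P_1$ we make a particular choice. In that case $S$ is upper, and $\ex(S)=\ex(P_1)+v_{P_1}(M)$ lies in $\frac1{nb}\Z$, so $S$ is a top. We take for $h_S$ a constant multiple of the function of Lemma \ref{test}, for the monomial $M$ and the chain of cells from $C$ to the cell of $S$.

In all cases $v(h_S)>0$ on $W$ and at the other boundary points, and no pole of $h_S$ is attached in $W$. With $z_l,\mu_l$ as in \eqref{eq:omega} for the point $S$, put
\[
g_S=\prod_l(1-z_l^{\epsilon}h_S)^{\mu_l},\qquad a_S=\sum_l\mu_lz_l^{\epsilon},\qquad \theta_S=-a_S\,\partial h_S .
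\]
The factors of $g_S$ have value $0$ on $W$, so their zeros are not attached in $W$ either. Statement (b) is clear. Since the direction of $W$ is not tame, $\ini_S(f/g_S)$ is a constant times a monomial that is not separable. So $\sigma_{f/g_S}(S)>0$, and $a_S=0$ if and only if $\omega_S$ vanishes at the direction of $W$.

Lemma \ref{path} applied to $1+h_S$ gives $v_Q(\partial h_S)\ge\gamma(Q)$. Hence $\partial g_S/g_S-\theta_S$ has value greater than $\gamma(Q)$. The function $f_*=f/\prod g_S$ satisfies the hypotheses of Lemma \ref{path}, and $\sigma_{f_*}>0$ at every nearest point. As $Q$ is tight, $\sigma_{f_*}(Q)>\Sigma(Q)$. This gives the decomposition.

It remains to decide when $v_Q(\partial h_S)=\gamma(Q)$. Let $M^*$ compute $D(S,Q)$. If $S=P_1$, then $h_S$ and $\xi h_S$ are units times $Z^{-\epsilon}$ at $q_C$, and $M^*=Z^{-\epsilon}$. So equality holds.

Let $S\ne P_1$. By Lemma \ref{test}, $v_{P_2}(\partial h_S)\le\gamma(Q)$. So equality holds at $Q$ if $Q\in C$, or if no zero of $\partial h_S$ passes through the child of $C$ leading to $Q$.

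Suppose $t_1\ne t_2$. Let $M'$ be the initial monomial of $\xi h_S$ for parameters slightly beyond $t_2$, as seen from $t_1$; if $t_2=1$ we use the monomial valuations with $t>1$. The monomial $M'$ is separable. It satisfies \eqref{eq:sign}, because $\partial h_S$ has no poles beyond $t_1$ and has $\nu<0$ before $t_1$. We have $v_{P_2}(M')\le v_{P_2}(M^*)$, and $v_{P_1}(M')\ge d$ by concavity. Tightness forces $v_{P_1}(M')=d$. So the concave function $v(\xi h_S)$ is affine across $t_2$, and $\ini_{P_2}(\xi h_S)$ is a single term. No zero passes through a child based at $P_2$.

Suppose $t_1=t_2$. Then $v_{P_2}(\partial h_S)=\gamma(Q)$, and $\ini_{P_1}(\xi h_S)$ is a constant multiple of
\[
\xi\Bigl(\frac{M}{Z-z_1}\Bigr)=M\,\frac{\lambda(M/Z)Z-\lambda(M)z_1}{(Z-z_1)^2}.
\]
So $v_Q(\partial h_S)>\gamma(Q)$ exactly when the numerator vanishes at $z_2$.
\end{proof}

The equation in (a) has a solution with $z_1,z_2$ distinct and nonzero if and only if $M$, $M/Z$ and $Z$ are all separable. Indeed, $\lambda(M)$ and $\lambda(M/Z)$ are not both zero, since some monomial $MZ^k$ is separable.

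\begin{theorem}\label{rigid}
The tree $\Theta$ is rigid if and only if the following conditions hold.
\begin{enumerate}
\item[(R1)] We have $p\nmid\ord f(0,y)$, and $r(S)=2$ for every boundary point $S$ of a wild component.
\item[(R2)] If a cell of the second kind has a top $P$, then all the branches above $P$ have multiplicity divisible by $p$, and $\gamma$ is constant just below $P$.
\item[(R3)] Every irrational point $Q$ of a wild component is tight and has only one nearest boundary point.
\item[(R4)] If this nearest point turns, then $M$, $M/Z$ and $Z$ are not all separable.
\end{enumerate}
\end{theorem}

These conditions can be checked on $\Theta$ in finitely many steps, because $D$ and $D^+$ have finitely many affine pieces. For reduced $f$, condition (R2) just says that no cell of the second kind has a top.

\begin{proof}
Assume (R1)--(R4), and let $f$ be good. A form with exactly two poles, both simple, has no zeros. So Lemma \ref{lead} gives $\gamma_f=\gamma$ at the irrational points of the wild components. The same holds at tame points, and hence everywhere by continuity.

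An arbitrary $f$ can be made into a good member $\tilde f$ by moving only cells above the points $P$ of (R2). This does not change $\Gamma/f$, since the branches moved have multiplicities divisible by $p$. Take such a point $P$ which is minimal. The function $\Gamma/f$ has no pole above $P$, and $\nu_P(\Gamma/f)=0$ by (R2). So it has no zero above $P$. Therefore $\gamma_f$ and $\gamma_{\tilde f}$ are both constant above $P$, and they agree elsewhere. Thus $\Theta$ is rigid.

Conversely, assume that $\Theta$ is rigid.

\emph{Condition} (R1). If $p\mid\ord f(0,y)$, choose the unit so that $f(0,y)$ is a power of $y$. Then $x$ divides $\Gamma$, so $\gamma_f(R)>\gamma(R)$, a contradiction.

Suppose $r(S)\ge3$. The slope of $\sigma_f$ at $S$ towards $W$ is a fixed positive multiple of one plus the order of $\omega_S$ at that direction. Take a coordinate on the $Z$-line with this direction at infinity. Then $\omega_S$ vanishes there if and only if $\sum c_k\zeta_k=0$, where the $\zeta_k$ are its poles and the $c_k\neq0$ are its residues. Since $r(S)\ge3$, this hyperplane is not of the form $\zeta_k=\zeta_l$. So both vanishing and nonvanishing occur with distinct $\zeta_k$. After a projective change of coordinate, both configurations come from good members. This contradicts rigidity.

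\emph{Condition} (R2). Suppose that a branch of multiplicity prime to $p$ lies above the top $P$ of a cell $C$ of the second kind, of index $b$. Take the last such $P$ on the path to this branch. The next cell $C_1$ is of the first kind and has index $b$. Let the path leave $C_1$ at the point $P'$, of parameter $m/n$.

Starting from the base of any later cell on the path, of index $b'$, the total length covered by cells of the second kind is less than $1/b'$. We see this by descending induction. If the path leaves that cell at $m'/n'$, the length is less than $1/(n'b')$ for a cell of the first kind. For a cell of the second kind it is less than $(m'+1)/(n'b')$, and $m'<n'$. Points $Q$ close to the leaf lie in $\cT$, so for them
\begin{equation}\label{eq:far}
\gamma(Q)=-\rho(Q)<-\rho(P)-\bigl(\ex(Q)-\ex(P)\bigr)+\tfrac1{nb}.
\end{equation}

Now choose a member with adapted coordinates in $C$ and with $C_1$ at position $0$. In the coordinates $(u,w_1)=(u,w/u)$, the field $\xi$ of $C$ is $u\partial_u-w_1\partial_{w_1}$. So it is regular, and tangent to the exceptional curve, at the point of the cell following $C_1$. Suppose a field $\eta$ is regular and tangent to $u=0$ at the point of some cell. Then $w\eta$ is a combination of $u\partial_u$ and $w\partial_w$ with regular coefficients. It does not lower the valuations of that cell, and it is regular and tangent at its children. We iterate this, choosing each $w$ so that the next position is nonzero, and get $v_Q(\xi f/f)\ge-(\ex(Q)-\ex(P'))$. Since $v_Q(\xi y)=\rho(P)$,
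\[
\gamma_f(Q)\ge-\rho(P)-\bigl(\ex(Q)-\ex(P)\bigr)+\tfrac m{nb}.
\]
By \eqref{eq:far}, $\gamma_f(Q)>\gamma(Q)$, a contradiction.

So all the branches above $P$ have multiplicity divisible by $p$. The function $\Gamma/f$ does not depend on them and has no pole above $P$. If $\gamma$ is not constant just below $P$, then $\Gamma/f$ has a zero above $P$. We can place the children based at $P$ away from all the zeros, or place one of them on a zero. These two choices give different functions $\gamma_f$.

\emph{Conditions} (R3) \emph{and} (R4). Let $Q\in W$ be irrational, and suppose $D^+(S,Q)=\Sigma(Q)$. By \eqref{eq:lat}, $S$ is neither the root nor lateral. Apply Case 1 of the proof of Theorem \ref{main} to a monomial computing $D^+(S,Q)$. It gives $h\in H$ with $v_S(h)>0$ and $v_Q(\partial h)\le\gamma(Q)$, contrary to Lemma \ref{vary}(b). So $Q$ is tight.

By Lemma \ref{lead}(a), there is a good member for which all the $\theta_S$ have value $\gamma(Q)$. At most one nearest point is not upper. By Lemma \ref{lead}(b), the leading coefficients of the other $\theta_S$ can be multiplied independently by any nonzero constants. If there are two or more nearest points, we can therefore make the sum of the leading coefficients zero, and then $\gamma_f(Q)>\gamma(Q)$. This proves (R3). Finally, if (R4) fails, we choose $z_2$ with $\lambda(M/Z)z_2=\lambda(M)z_1$, and again $\gamma_f(Q)>\gamma(Q)$.
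\end{proof}

Under the Eggers condition there are no wild components and no cells of the second kind, so (R1)--(R4) hold. For irreducible $f$, condition (R1) shows that these are the only rigid trees. With several branches there are many others.

\begin{corollary}
Suppose $\de\equiv1$. Then $\Theta$ is rigid if and only if $p\nmid\ord f(0,y)$, exactly two tame edges meet at each boundary point of a wild component, and only finitely many points of each wild component have more than one nearest boundary point for the distance defined by $\ex$.
\end{corollary}

\begin{proof}
There are no cells of the second kind. By Example \ref{ex:smooth}, $D$ is the distance and $D^+=D+1$, so every point is tight. Moreover $n=1$, so $M$ is a power of $u$ and is not separable.
\end{proof}

\begin{example}
Let $p=2$ and take the tree of $y(y+x)(y+x^2)$. The Eggers condition fails, and the only wild component is the edge $1<\ex<2$. The tree is rigid. For every $f\in\cE$, the polar has degree $2$ and is attached at the unmarked point $\ex=3/2$.
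\end{example}

\begin{example}
Let $p=2$ and take the tree of $y\bigl((y^2+x^3)^3+x^8y\bigr)$, which has a branch of degree $6$. Its marked points other than the ends have exponents $3/2$ and $5/3$. The edge between them is the only cell of the second kind, and it has no top. On it the initial monomial of $f$ is $u^{21}w^3$, which is separable. The other edges are also tame, so the tree is rigid and $\gamma=-\rho$. For every $f\in\cE$, the whole polar, of degree $6$, is attached at $\ex=5/3$. In characteristic zero it has a factor of degree $2$ at $\ex=3/2$ and a factor of degree $4$ at $\ex=5/3$.
\end{example}

\end{document}
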